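\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\CDer}{CDer}
\DeclareMathOperator{\SCDer}{SCDer}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spann}{span}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
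\newcommand{\cS}{\mathcal S}
\newcommand{\Lm}{\Lambda}
\newcommand{\Gm}{\Gamma}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\title{Derivation algebras and the classification\\ of extended affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An extended affine Lie algebra (EALA) is built from a centreless Lie torus, a graded algebra $D$ of skew-centroidal derivations, and an invariant cocycle on $D$. Allison and Faulkner raised the problem of determining the last two ingredients. We describe the structure of every algebra $D$, in every nullity: it has finitely many layers, each of which is abelian or is asymptotically of special or Hamiltonian type. For the algebras that we call balanced, the description is an exact classification by an explicit construction. This covers all solvable $D$ and all EALAs whose core has symmetric root multiplicities. We then list, up to isomorphism, all EALAs of nullity $2$ with a given centreless core. Finally, we show that in each nullity $\ge 3$ the isomorphism problem for EALAs is at least as complex as the one for finitely generated groups.
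\end{abstract}

\section{Introduction}

An affine Kac--Moody algebra is recovered from its loop algebra by adding a central element and a degree derivation, and no choice is involved. For an extended affine Lie algebra (EALA) of higher nullity, the loop algebra is replaced by a centreless Lie torus $L$, and there are many choices. By a theorem of Neher \cite{N2}, one must select a graded algebra $D$ of derivations of $L$ and a cocycle on $D$. The derivations available are essentially the divergence-free vector fields on an algebraic torus.

Much is known about the first ingredient $L$. It is determined by the EALA up to isotopy \cite{AF}, it is described by coordinatization theorems and by multiloop algebras (see \cite[\S 7 and \S 12]{AF}), and in nullity $2$ it is the subject of \cite{ABP}. Moreover, the Cartan subalgebras of an EALA are conjugate \cite{CNPY,CNP}. These results sort EALAs into families, one for each $L$, but they do not describe the members of a family. Allison and Faulkner \cite[Remark 6.4]{AF} isolated the two tasks that remain, namely to find all algebras $D$ and all cocycles on each of them, and they pointed out that no general approach was available. (For the cocycles see also \cite{BN}.) The examples in the literature are mainly the two extreme choices of $D$ \cite{BGK,N2} and certain Hamiltonian algebras \cite{ER}.

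In this article we give a general answer to the first task. In section \ref{sec:construction} we describe two operations, the \emph{abelian step} and the \emph{Cartan step}, that enlarge an algebra of derivations. After some preparation in section \ref{sec:transport}, we prove our main theorem in section \ref{sec:structure} (Theorem \ref{thm:main}). It says that every $D$ is assembled from finitely many layers, each of which is either an abelian step or is contained in, and asymptotically equal to, a Cartan step. When $D$ is \emph{balanced} the word ``asymptotically'' can be dropped, and the two steps produce precisely the balanced algebras. No finite generation, simplicity or irreducibility is assumed.

We then apply this to the classification of EALAs. Section \ref{sec:iso} contains an isomorphism criterion. In section \ref{sec:two} we carry out both tasks in nullity $2$ and obtain all members of each family (Theorem \ref{thm:two}). In section \ref{sec:three} we show that in nullity $\ge3$ the isomorphism problem is as complex as any countable Borel equivalence relation, even if $L$ and $D$ are fixed (Theorem \ref{thm:three}). Two things are not achieved here. We do not determine the cocycles for general $D$ in nullity $\ge 3$, and for unbalanced $D$ the nonabelian layers are determined only asymptotically. We return to both points in section \ref{sec:remarks}.

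Several earlier ideas have guided this work. The division into abelian layers and layers of Cartan type is modelled on Guillemin's theorem for transitive Lie algebras \cite{G}. The algebras in a Cartan step are variants of the generalized special and Block algebras \cite{DZ1,DZ2}. The directed graph that we attach to $D$ appears, for locally nilpotent derivations of toric varieties, in \cite{ALS,AZ}. The asymptotic statement is an analogue of Khovanskii's theorem on semigroups \cite{Kh}. Our proofs do not use results from these papers.

\smallskip\noindent\emph{Assumptions and notation:}
Throughout, $\F$ is a field of characteristic $0$, $\Lm$ is a free abelian group of finite rank, and $V=\Hom(\Lm,\F)$. For $X\subseteq\Lm$ we put $X^\perp=\{u\in V\mid u(X)=0\}$. For a subspace $W\subseteq V$, the formula $W(X)\neq0$ means that $W\not\subseteq X^\perp$. We write $\langle X\rangle$ and $\N X$ for the group and the monoid generated by $X$. A subgroup $K$ of a group $\Gm$ is \emph{pure} if $\Gm/K$ is torsion free.

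\section{Extended affine Lie algebras}\label{sec:EALA}

We use the definitions of \cite{AF}. In particular, an EALA is a Lie algebra with a specified invariant form and Cartan subalgebra, and an isomorphism of EALAs preserves the Cartan subalgebra and, up to a scalar, the form.

\emph{From now on, $L$ is a centreless Lie $\Lm$-torus with centroid $\F[\Gm]=\bigoplus_{a\in\Gm}\F t^a$, where $\Gm$ is a subgroup of $\Lm$.} The graded invariant form on $L$ is unique up to a scalar. We normalize it so that the coroot of a shortest nonzero root has square length $2$.

An element $u\in V$ defines a degree derivation $\partial_u$ of $L$, and we abbreviate $t^a\partial_u$ to $t^au$. The algebra of skew-centroidal derivations of $L$ is
\begin{equation}\label{eq:bracket}
\cS=\SCDer(L)=\bigoplus_{a\in\Gm}t^a a^\perp,\qquad
[t^au,t^bv]=t^{a+b}\bigl(u(b)v-v(a)u\bigr).
\end{equation}
We write a graded subalgebra of $\cS$ as $D=\bigoplus t^aD_a$ with $D_a\subseteq a^\perp$. It is \emph{admissible} if $D_0(\lambda)\ne0$ for every nonzero $\lambda\in\Lm$. An \emph{affine cocycle} on $D$ is a scalar $3$-cocycle $\omega$ of degree zero that vanishes when one argument lies in $D_0$. The invariant $2$-cocycles $\tau$ of \cite{N2,AF} correspond to these by $\tau(d_1,d_2)(d_3)=\omega(d_1,d_2,d_3)$.

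Given admissible $D$ and an affine cocycle $\omega$, put
\[E(L,D,\omega)=D\oplus L\oplus D^{\mathrm{gr}*},\]
where $D^{\mathrm{gr}*}$ is the graded dual of $D$. The form is the orthogonal sum of the form on $L$ and the hyperbolic form on $D\oplus D^{\mathrm{gr}*}$. The product is determined by the alternating trilinear form $T(x,y,z)=([x,y]\,|\,z)$, whose only nonzero components are
\begin{equation}\label{eq:T}
\begin{gathered}
T(l_1,l_2,l_3)=([l_1,l_2]\,|\,l_3),\qquad T(d,l_1,l_2)=(d(l_1)\,|\,l_2),\\
T(d_1,d_2,f)=f([d_1,d_2]),\qquad T(d_1,d_2,d_3)=\omega(d_1,d_2,d_3).
\end{gathered}
\end{equation}

\begin{theorem}[{\cite[Thm.~6]{N2}}]
Each $E(L,D,\omega)$ is an EALA of nullity $\rank(\Lm)$, with core $L\oplus D^{\mathrm{gr}*}$. Every EALA is isomorphic to one of this form.
\end{theorem}

By \eqref{eq:bracket}, elements of degrees $a$ and $-a$ commute. Hence $\cS^\times=\bigoplus_{a\ne0}t^aa^\perp$ is a subalgebra, and so is $D^\times=D\cap\cS^\times$.

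\begin{remark}\label{rem:reduce}
(i) The space $D_0$ and the graded subalgebra $D^\times$ of $\cS^\times$ can be chosen independently, since $V$ normalizes every graded subspace of $\cS$.

(ii) Restriction identifies the affine cocycles on $D$ with the $3$-cocycles of degree zero on $D^\times$. Indeed, $D_0$ acts trivially on cochains of degree zero, so the extension of such a cocycle by zero is a cocycle. We write $H^3(D^\times)_0$ for the cohomology of the cochains of degree zero.
\end{remark}

Thus the first task of \cite[Remark 6.4]{AF} is to determine the graded subalgebras of $\cS^\times$. We call these \emph{derivation algebras} for short.

\section{The construction of derivation algebras}\label{sec:construction}

\begin{definition}\label{def:class}
Let $D$ be a derivation algebra, with support $\supp(D)=\{a\mid D_a\neq0\}$. For $a,b\in\supp(D)$ we write $a\to b$ if $D_a(b)\neq0$. This defines a directed graph without loops. A \emph{class} of $D$ is a strongly connected component of this graph with more than one vertex. We say that $D$ is \emph{balanced} if $\N C=\langle C\rangle$ for every class $C$.
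\end{definition}

\begin{definition}\label{def:family}
Let $M$ be a subgroup of $\Gm$. A \emph{Cartan family} on $M$ consists of a subspace $W\subseteq V$ and subspaces $P(b)\subseteq W\cap b^\perp$, defined for $b\in M$ with $W(b)\ne0$, of one of the following two types.
\begin{description}
\item[(S)] The image of $W$ in $V/M^\perp$ has dimension at least $3$, and $P(b)=W\cap b^\perp$.
\item[(H)] There are a subspace $U\subseteq M^\perp$ and an additive map $B:M\to V$, with $B(b)(b)=0$ for all $b$ and $B(M)\not\subseteq M^\perp$, such that $W=\spann B(M)+U$ and $P(b)=\F B(b)+U$.
\end{description}
\end{definition}

In both types $P(-b)=P(b)$ and $P(b)\not\subseteq M^\perp$. Moreover, $[t^aP(a),t^bP(b)]$ lies in $t^{a+b}P(a+b)$ if $W(a+b)\neq0$, and it is zero otherwise. In type (H) this follows from
\[[t^a(B(a)+u),t^b(B(b)+v)]=B(a)(b)\;t^{a+b}\bigl(B(a+b)+u+v\bigr)\qquad(u,v\in U).\]

\begin{construction}\label{con:steps}
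Let $K\subsetneq K'$ be pure subgroups of $\Gm$, and let $A$ be a derivation algebra with support in $K$. Put $D_a=A_a$ for $a\in K$ and $D_a=0$ for $a\notin K'$. For $b\in K'\setminus K$, choose $D_b$ in one of two ways.
\begin{description}
\item[Abelian step.] Here $K'/K$ has rank $1$, and each $D_b$ is a subspace of $K'^\perp$.
\item[Cartan step.] Choose a \emph{Cartan datum}, which consists of
\begin{itemize}
\item a subgroup $M\subseteq K'$ such that $M+K$ has finite index in $K'$,
\item a Cartan family $(W,P)$ on $M$ such that $\{b\in K'\mid W(b)=0\}=K$,
\item a subspace $U_X\subseteq K'^\perp$ for each coset $X\neq M$ of $M$ in $K'$.
\end{itemize}
Put $D_b=P(b)$ for $b\in M\setminus K$, and $D_b=U_X$ for $b\in X\setminus K$.
\end{description}
In both cases we impose the single condition
\begin{equation}\label{eq:E}
D_b\subseteq D_{a+b}\quad\text{whenever } a\in K,\ b\in K'\setminus K \text{ and } A_a(b)\ne0.
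\end{equation}
\end{construction}

\begin{proposition}\label{prop:steps}
The space $D=\bigoplus t^aD_a$ of Construction \ref{con:steps} is a derivation algebra. It is balanced if $A$ is.
\end{proposition}

\begin{proof}
Each new space $D_b$ lies in $K^\perp$. So for $a\in K$, $u\in A_a$ and $v\in D_b$ we have $[t^au,t^bv]=u(b)t^{a+b}v$, which lies in $D$ by \eqref{eq:E}.

Next consider two new elements $t^au$ and $t^bv$. They commute if $u,v\in K'^\perp$, and we have dealt above with the case $a,b\in M$ of a Cartan step. In the remaining case we may assume that $a\in M\setminus K$ and $b\in X\neq M$. Then the bracket is $u(b)t^{a+b}v$. If it is nonzero then $u(a+b)\ne0$, so $a+b\in X\setminus K$ and $v\in D_{a+b}$.

Finally, no arrow leads from $K'\setminus K$ to $K$. So a class of $D$ is either a class of $A$ or is contained in the set $M\setminus K$ of a Cartan step. In the second case $b$ and $-b$ have the same incoming and outgoing arrows, so the class is stable under $b\mapsto-b$.
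\end{proof}

\begin{remark}
Condition \eqref{eq:E} is easy to satisfy and to check. In an abelian step it says that $b\mapsto D_b$ is monotone for a preorder determined by $A$, and it is empty if $A=0$. In a Cartan step, for $b\in M$, it says that every $a\in K$ with $A_a(M)\neq0$ lies in $M$ and, in type (H), satisfies $B(a)\in U$. For the other cosets it is a system of inclusions among the spaces $U_X$ and $P(b)\cap M^\perp$.
\end{remark}

\section{Transport}\label{sec:transport}

\emph{In this section, $D$ is a derivation algebra.}

\begin{lemma}\label{lem:transport}
Let $u\in D_a$, $b\in\Gm$, $u(b)\ne0$ and $n\in\N$. Then
\begin{equation}\label{eq:transport}
v\longmapsto v-n\,\frac{v(a)}{u(b)}\,u
\end{equation}
is an automorphism of $V$ that fixes $a^\perp$ pointwise and maps $D_b$ into $D_{b+na}$.
\end{lemma}

\begin{proof}
The map is unipotent since $u(a)=0$. Denote the image of $v$ by $v_n$. Then \eqref{eq:bracket} gives $(\ad t^au)^n(t^bv)=u(b)^nt^{b+na}v_n$ by induction on $n$.
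\end{proof}

We call the passage from $b$ to $b+na$ a \emph{move}, and we call \eqref{eq:transport} the \emph{transport} along that move. The move is \emph{allowed} when $u(b)\neq0$, which is equivalent to $u(b+na)\ne0$.

A finite nonempty family of pairs $(a_i,u_i)$ with $u_i\in D_{a_i}$ is \emph{connected} if any two indices, equal or not, are joined by a directed path of positive length in the graph that has an arrow $i\to j$ when $u_i(a_j)\ne0$. \emph{For the rest of the section we fix a connected family, and we put}
\[M=\langle a_i\rangle,\qquad M^+=\N\{a_i\},\qquad W=\spann\{u_i\}.\]
We write $b\leadsto b'$ if $b'$ is reached from $b$ by allowed moves using these pairs. Transport along such moves fixes $M^\perp$ pointwise, so it also preserves the complement of $M^\perp$ in $V$.

\begin{lemma}\label{lem:path}
There is $m\in M^+$ with the following property: if $b,b'\in\Gm$ satisfy $W(b)\neq0$, $W(b')\ne0$ and $b'-b\in m+M^+$, then $b\leadsto b'$.
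\end{lemma}

\begin{proof}
For each index $i$, fix a word $(i_1,\dots,i_r)$ that starts with $i_1=i$, contains every index, and satisfies $u_{i_{k+1}}(a_{i_k})\ne0$ for all $k$. Such words exist by connectedness. Choose $i,j$ with $u_i(b)\ne0$ and $u_j(b')\neq0$, and let $(i_1,\dots,i_r)$ and $(j_1,\dots,j_s)$ be their words. For $(p,q)\in\Z^r\times\Z^s$ put
\[b_k=b+\sum_{l\le k}p_la_{i_l},\qquad b'_k=b'-\sum_{l\le k}q_la_{j_l}.\]
It suffices to find $(p,q)$ with nonnegative entries such that $b_r=b'_s$ and the $r+s$ scalars
\begin{equation}\label{eq:scalars}
u_{i_k}(b_{k-1})\quad(1\le k\le r),\qquad u_{j_k}(b'_{k-1})\quad(1\le k\le s)
\end{equation}
are nonzero. For then $b\leadsto b_r=b'_s\leadsto b'$.

The solutions of $b_r=b'_s$ form a coset of a lattice $N\subseteq\Z^{r+s}$ that depends only on $i$ and $j$. Since both words contain every index, this coset projects onto $\Z^r$ and onto $\Z^s$. Each scalar in \eqref{eq:scalars} is a nonzero affine function of $p$ alone or of $q$ alone. So their product is a nonzero polynomial of degree at most $r+s$ on the coset. Fix a basis $\{n_h\}$ of $N$. Then, for any point $z$ of the coset, this polynomial is nonzero at some point $z+\sum c_hn_h$ with integers $0\le c_h\le r+s$.

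Now take $m=R\sum a_i$ with $R$ large. If $b'-b\in m+M^+$, we can choose $z$ with all entries so large that all of these points have positive entries. One value of $R$ serves for the finitely many pairs $(i,j)$.
\end{proof}

\begin{remark}\label{rem:successor}
Any two translates of $M^+$ in the same coset of $M$ contain a common translate of $M^+$, and $W$ does not vanish identically on a translate of $M^+$. So, by Lemma \ref{lem:path}, if $b-b''\in M$ and $W$ vanishes at neither $b$ nor $b''$, there is $b'$ with $b\leadsto b'$ and $b''\leadsto b'$. If $M^+=M$, then $b\leadsto b''$ and $b''\leadsto b$.
\end{remark}

\begin{lemma}\label{lem:generic}
Suppose that $W(b_0)\ne0$ and $v_0\in D_{b_0}\setminus M^\perp$. Let $H$ be a finite subset of $V\setminus M^\perp$, and let $Z$ be a finite set of elements $z\in\Gm$ with $W(z)\neq0$. Then $(b_0,v_0)$ can be carried by allowed moves and transport to a pair $(b,v)$ such that $h(b)\ne0$ for all $h\in H$ and $v(z)\neq0$ for all $z\in Z$.
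\end{lemma}

\begin{proof}
We may assume that $H$ contains all $u_i$ and $Z$ contains all $a_i$. Among the pairs that can be reached, choose $(b,v)$ so that as many as possible of the scalars $h(b)$ and $v(z)$ are nonzero. Under an allowed move by $na_i$, each of these scalars is an affine function of $n$, and the nonzero ones remain nonzero for almost all $n$. By maximality, a scalar that depends on $n$ is therefore already nonzero.

Thus $u_i(b)\ne0$ and $h(a_i)\neq0$ imply $h(b)\ne0$. Since some $u_i(b)$ is nonzero, connectedness shows that all $u_i(b)$, and then all $h(b)$, are nonzero. So every move is allowed at $b$, and by \eqref{eq:transport} the conditions $v(a_i)\ne0$ and $u_i(z)\neq0$ imply $v(z)\ne0$. Since $v\notin M^\perp$, some $v(a_i)$ is nonzero. Hence all $v(a_i)$, and then all $v(z)$, are nonzero.
\end{proof}

\section{The structure of derivation algebras}\label{sec:structure}

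\emph{In this section, $D$ is a derivation algebra.} We call a pure subgroup $K$ of $\Gm$ \emph{invariant} if $D_a\subseteq K^\perp$ for all $a\notin K$. The subgroups $0$ and $\Gm$ are invariant. We fix a maximal chain
\begin{equation}\label{eq:chain}
0=K_0\subsetneq K_1\subsetneq\dots\subsetneq K_r=\Gm
\end{equation}
of invariant subgroups, so that $r\le\rank(\Gm)$. We call the sets $K_i\setminus K_{i-1}$ the \emph{layers}.

Let $K\subsetneq K'$ be consecutive terms of the chain, and put
\[C=\{a\in K'\setminus K\mid D_a(K')\ne0\},\qquad M=\langle C\rangle,\qquad W=\sum_{a\in C}D_a.\]

\begin{lemma}\label{lem:layer}
If $C$ is empty, then $K'/K$ has rank $1$ and the layer $K'\setminus K$ contains no class. Otherwise $C$ is the unique class in this layer, $M+K$ has finite index in $K'$, and $\{b\in K'\mid W(b)=0\}=K$. Every class lies in a layer.
\end{lemma}

\begin{proof}
No arrow leads to an earlier layer, and an arrow within $K'\setminus K$ starts in $C$. So each class lies in a layer, and a class in $K'\setminus K$ lies in $C$. If $C$ is empty, every pure subgroup between $K$ and $K'$ is invariant, so $K'/K$ has rank $1$.

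Suppose that $c\in C$. Let $C'$ consist of $c$ and the elements of $C$ from which there is a directed path to $c$ inside $C$. For $a\in C\setminus C'$, the space $D_a$ vanishes on $K$ and on $C'$. Hence the smallest pure subgroup containing $K\cup C'$ is invariant, and so it equals $K'$. It follows that every $a\in C$ has an arrow to an element of $C'$, so that $C'=C$. As $c$ was arbitrary, $C$ is a class, and $M+K$ has finite index in $K'$. Finally, $\{b\in K'\mid W(b)=0\}$ is an invariant subgroup that contains $K$ and differs from $K'$.
\end{proof}

\emph{Until Theorem \ref{thm:main}, we assume that $C\ne\emptyset$.} An element of $K^\perp$ vanishes on $M$ if and only if it vanishes on $K'$. So $C$ is the set of $b\in M\setminus K$ with $D_b\not\subseteq M^\perp$.

Let $d$ be the maximum of $\dim D_b$ for $b\in C$. We call $b\in C$ \emph{saturated} if $\dim D_b=d$, and we fix a saturated element $b_0$. A connected family of pairs $(a_i,u_i)$ with $a_i\in C$ and $u_i\in D_{a_i}\setminus M^\perp$ is \emph{ample} if the $a_i$ generate $M$, the $u_i$ span $W$, and $b_0$ is one of the $a_i$. Since $C$ is a class, and each $D_a$ with $a\in C$ is spanned by elements outside $M^\perp$, any finite set of such pairs lies in an ample family.

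Suppose that $b$ is saturated, $a\in C$, $u\in D_a$ and $u(b)\ne0$. By Lemma \ref{lem:transport}, $b+na$ is saturated and transport is a bijection from $D_b$ to $D_{b+na}$. Applying Lemma \ref{lem:path} and Remark \ref{rem:successor} to an ample family, we obtain the following facts.
\begin{itemize}
\item[(F1)] Every element of $(b_0+m+M^+)\setminus K$ is saturated.
\item[(F2)] For every $b\in M\setminus K$ there is a saturated $b'$ with $b\leadsto b'$.
\item[(F3)] The space $U=D_b\cap M^\perp$ is the same for all saturated $b$, and it contains $D_{b'}\cap M^\perp$ for every $b'\in M\setminus K$.
\end{itemize}

\begin{lemma}[Key lemma]\label{lem:key}
There is a Cartan family $(W,P)$ on $M$ such that $D_b\subseteq P(b)$ for all $b\in M\setminus K$, with equality when $b$ is saturated.
\end{lemma}

\begin{proof}
Put $e=d-\dim U\ge1$, and fix an ample family $(a_i,u_i)$.

\smallskip\noindent\emph{Case 1: $e\ge2$.}
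Call saturated elements $a,b$ \emph{linked} if $a\to b$ and $b\to a$. We claim that in that case
\begin{equation}\label{eq:linked}
D_a\cap b^\perp=D_b\cap a^\perp.
\end{equation}
Choose $u\in D_a$ and $v\in D_b$ with $u(b)v(a)\neq0$. For $u'\in D_a\cap b^\perp$ we have $[t^au',t^bv]=-v(a)t^{a+b}u'$. So the left side of \eqref{eq:linked} lies in $D_{a+b}\cap a^\perp$, and by symmetry so does the right side. Now $a+b$ is saturated, and the element $u(b)v-v(a)u$ of $D_{a+b}$ does not vanish at $a$. So all three spaces have dimension $d-1$, and \eqref{eq:linked} follows. Note that both sides of \eqref{eq:linked} equal $D_a\cap D_b$.

By Lemma \ref{lem:generic} there is a linked pair $a,b$. Put $X=D_a\cap D_b$ and $Y=D_a+D_b$, which have dimensions $d-1$ and $d+1$. Since $e\geq2$, there is $x\in X\setminus M^\perp$.

Suppose that $c$ is saturated, $x(c)\ne0$, and some $v\in D_c$ has $v(a)v(b)\neq0$. Then $c$ is linked to $a$ and to $b$. By \eqref{eq:linked}, $D_c$ contains the $(d-1)$-dimensional spaces $D_a\cap c^\perp$ and $D_b\cap c^\perp$. These are distinct, for otherwise both would equal $X$, contrary to $x(c)\ne0$. So they span $D_c$, and $D_c\subseteq Y$.

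By Lemma \ref{lem:generic} there is such a pair $(c,v)$ with, in addition, $u_i(c)v(a_i)\ne0$ for all $i$. For each $i$ and almost all $n$, the pair obtained from $(c,v)$ by the move by $na_i$ again satisfies the conditions of the preceding paragraph. Hence $Y$ contains both $v$ and $v-n\,v(a_i)u_i/u_i(c)$, and so $u_i\in Y$. Therefore $W=Y$.

Comparing dimensions, we get $D_c=W\cap c^\perp$ for all saturated $c$. It follows that $W\cap M^\perp=U$, so the image of $W$ in $V/M^\perp$ has dimension $e+1\ge3$. For any $c\in M\setminus K$ we have $D_c\subseteq W$, by the definition of $W$ if $c\in C$ and by (F3) otherwise. This gives a family of type (S).

\smallskip\noindent\emph{Case 2: $e=1$.}
Let bars denote images in $V/U$; these are still functions on $M$. By (F2), $\dim\bar D_b\le1$ for all $b\in M\setminus K$. By Lemma \ref{lem:generic} there are a saturated $c$ and $w\in D_c$ with $u_i(c)w(a_i)\neq0$ for all $i$. Rescale the $u_i$ so that $u_i(c)=-w(a_i)$. We claim that
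\begin{equation}\label{eq:skew}
u_i(a_j)=-u_j(a_i)\quad\text{for all } i,j.
\end{equation}
Write $(a,u)=(a_i,u_i)$ and $(b,v)=(a_j,u_j)$, and put $\alpha=w(a)$, $\beta=w(b)$, $p=u(b)$, $p'=v(a)$.

The vectors $\bar u$ and $\bar w$ are independent, as one sees by evaluating them at $a$ and $c$. Suppose first that $\bar v=\lambda\bar u+\mu\bar w$. Evaluation at $c$, $a$ and $b$ gives $\beta=\lambda\alpha$, $p'=\mu\alpha$ and $\lambda p+\mu\beta=0$. Hence $p'=-p$.

Suppose next that $\bar u,\bar v,\bar w$ are independent. By transport along $(c,w)$ we have $u+nw\in D_{a+nc}$ and $v+nw\in D_{b+nc}$. Bracketing with $t^bv$ and $t^au$ respectively, we see that $D_{a+b+nc}$ contains
\[(p+n\beta)v+(n\beta-p')(u+nw)\qquad\text{and}\qquad(p'+n\alpha)u+(n\alpha-p)(v+nw).\]
For almost all $n$ we have $a+b+nc\notin K$, so the images of these vectors in $V/U$ are dependent. The determinant of their coefficients at $u$ and $w$ is $-n(n\beta-p')(p+p')$. Hence $p'=-p$, and \eqref{eq:skew} is proved.

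Now start at $(c,w)$ and move by $n_1a_1,n_2a_2,\dots$ in turn, using each index once. By \eqref{eq:skew}, the relations $w(a_j)=-u_j(c)$ persist at each stage. So transport gives
\[w+\sum n_iu_i\in D_{c+\sum n_ia_i},\]
provided the moves are allowed. That proviso is the nonvanishing of finitely many affine functions of $n=(n_i)$, all of which are nonzero at $n=0$.

Suppose that $\sum r_ia_i=0$ with $r_i\in\Z$. We can choose $n$ so that both $n$ and $n+r$ have positive entries and are allowed. Subtracting, we find that $\sum r_iu_i$ lies in $D_{c'}$ for a saturated $c'$. It vanishes on $M$ by \eqref{eq:skew}, so it lies in $U$. Hence $a_i\mapsto\bar u_i$ extends to an additive map $M\to V/U$. Lift this to an additive map $B:M\to V$. By \eqref{eq:skew}, $B(b)(b)=0$ for all $b\in M$.

Finally let $a\in C$. Repeating the argument with a larger ample family that involves $a$, we get a map $B'$ with $\bar D_a=\F\bar B'(a)$ and $\bar B'(a_i)=\lambda_i\bar B(a_i)$ for nonzero scalars $\lambda_i$. Since $B$ and $B'$ are both skew, $\lambda_i=\lambda_j$ whenever $u_i(a_j)\ne0$. So $\bar B'$ is a multiple of $\bar B$, and $\bar D_a=\F\bar B(a)$. Together with (F3), this gives a family of type (H).
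\end{proof}

We can now prove our main result. Let $D^{(i)}=\bigoplus_{a\in K_i}t^aD_a$, so that $D^{(0)}=0$ and $D^{(r)}=D$.

\begin{theorem}\label{thm:main}
Let $D$ be any graded subalgebra of $\cS^\times$, and choose a chain \eqref{eq:chain}. For $1\le i\le r$, put $K=K_{i-1}$, $K'=K_i$ and $A=D^{(i-1)}$. Then \eqref{eq:E} holds, and one of the following is true.
\begin{description}
\item[(a)] $D^{(i)}$ is obtained from $A$ by an abelian step.
\item[(b)] The layer $K'\setminus K$ contains exactly one class $C$, and there is a Cartan datum with $M=\langle C\rangle$ whose spaces $\hat D_b$, $b\in K'\setminus K$, have the following properties.
\begin{description}
\item[(i)] $D_b\subseteq\hat D_b$ for all $b\in K'\setminus K$.
\item[(ii)] If $C_0\subseteq C$ is finite, each coset of $M$ in $K'$ contains an element $c$ such that $D_b=\hat D_b$ for all $b\in(c+\N C_0)\setminus K$.
\item[(iii)] If $\N C=M$, then $D_b=\hat D_b$ for all $b\in K'\setminus K$.
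\end{description}
\end{description}
Consequently, the balanced subalgebras of $\cS^\times$ are precisely the algebras obtained from $0$ by at most $\rank(\Gm)$ steps of Construction \ref{con:steps}.
\end{theorem}

\begin{proof}
Since $K$ is invariant, \eqref{eq:E} follows from \eqref{eq:bracket}. If the set $C$ of Lemma \ref{lem:layer} is empty, (a) holds.

Otherwise take $M$ and $(W,P)$ from Lemmas \ref{lem:layer} and \ref{lem:key}. Let $X\ne M$ be a coset of $M$ in $K'$. For $b\in X\setminus K$ we have $W(b)\ne0$ and $D_b\subseteq K'^\perp$, so transport is the identity on $D_b$. Choose $b_X\in X\setminus K$ with $\dim D_{b_X}$ maximal, and put $U_X=D_{b_X}$. By Remark \ref{rem:successor}, $D_b\subseteq U_X$ for all $b\in X\setminus K$. This defines the Cartan datum and proves (i).

For (ii), use an ample family whose degrees include $C_0$. We can take $c=b_0+m$ in $M$, by (F1), and $c=b_X+m$ in $X$, by Lemma \ref{lem:path}. If $\N C=M$, there is a finite $C_0\subseteq C$ with $\N C_0=M$, so (iii) follows from (ii).

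Thus a balanced algebra is obtained by $r$ steps. The converse is Proposition \ref{prop:steps}.
\end{proof}

The next two corollaries show that the exact part of the theorem applies widely.

\begin{corollary}\label{cor:symmetric}
If $\dim D_{-b}=\dim D_b$ for all $b$, then $D$ is balanced. This holds for the algebra $D^\times$ of any EALA whose core has the same multiplicity at each root and its negative, and in particular for any EALA with an automorphism that acts as $-1$ on the Cartan subalgebra.
\end{corollary}

\begin{proof}
Let $C$ be a class and take an ample family. By (F1) there is a saturated $b=\sum n_ia_i$ with all $n_i>0$. By (F2), transport embeds $D_{-b}$ in $D_{b'}$ for a saturated $b'$. This map is onto because $\dim D_{-b}=d$. So $D_{-b}\not\subseteq M^\perp$, which means that $-b\in C$. Hence $\N C$ contains each $-a_i$, and $\N C=M$.

For the second statement, note that the isotropic root $b\ne0$ has multiplicity $\dim L_0^b+\dim D_{-b}$ in the core, and that $\dim L_0^b=\dim L_0^{-b}$ because of the form.
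\end{proof}

\begin{corollary}\label{cor:solvable}
A derivation algebra $D$ has at most $\frac12\rank(\Gm)$ classes. It is solvable if and only if it has none. In that case it is obtained from $0$ by abelian steps, and its derived length is at most $\rank(\Gm)$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:generic}, each class contains elements $a,b$ with $a\to b$ and $b\to a$. These are independent modulo the preceding term $K$ of the chain, which gives the bound.

Choose $u\in D_a$ and $v\in D_b$ with $u(b)=1$ and $v(a)=-1$. Then $[D,D]$ contains $t^{2a+b}(2u+v)$ and $t^{a+2b}(u+2v)$, and $(2u+v)(a+2b)=3=-(u+2v)(2a+b)$. So $[D,D]$ again has a class, and $D$ is not solvable.

If there are no classes, all steps are abelian. The spaces $\bigoplus_{a\notin K_i}t^aD_a$ are ideals by \eqref{eq:bracket}, and their successive quotients are abelian.
\end{proof}

\begin{example}
Suppose that $\Gm$ and $\Lm$ have rank $3$. We list the balanced algebras according to the ranks of the quotients $K_i/K_{i-1}$. In each case \eqref{eq:E} is imposed.
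\begin{description}
\item[$(3)$] For a subgroup $M$ of finite index in $\Gm$, either $D=\bigoplus_{0\neq b\in M}t^bb^\perp$, or $D=\bigoplus_{0\ne b\in M}\F\,t^bB(b)$ with $B:M\to V$ injective and skew.
\item[$(2,1)$] A family of type (H) on a subgroup $M$ of finite index in $K_1$, with $U$ and each $U_X$ equal to $0$ or to the line $K_1^\perp$.
\item[$(1,2)$] Arbitrary subspaces of $K_1^\perp$ on $K_1\setminus\{0\}$, and the lines $K_1^\perp\cap b^\perp$ for $b\in M\setminus K_1$, where $M+K_1$ has finite index in $\Gm$.
\item[$(1,1,1)$] Arbitrary subspaces of $K_1^\perp$ on $K_1\setminus\{0\}$, and the line $K_2^\perp$ on a subset of $K_2\setminus K_1$.
\end{description}
\end{example}

\section{Isomorphisms within a family}\label{sec:iso}

By \cite[Thm.~6.1 and Cor.~6.3]{AF}, nonisotopic Lie tori give nonisomorphic EALAs, while isotopic ones give the same EALAs. So it is enough to compare EALAs constructed from the same $L$. The criterion below is a short supplement to those results; see \cite{Kr} for earlier work on isomorphisms of EALAs.

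Let $G(L)\subseteq\Aut(\Lm)$ be the group of all maps $\varphi_e$, where $\varphi$ is a bi-isomorphism from $L$ onto an isotope of $L$ and $\varphi_e$ is its effect on the external grading. This group preserves $\Gm$, and it acts on $\cS$ by $t^au\mapsto t^{ga}(u\circ g^{-1})$. If $L=\mathfrak g\otimes\F[\Lm]$ is untwisted, then $G(L)=\Aut(\Lm)$.

\begin{proposition}\label{prop:iso}
The EALAs $E(L,D,\omega)$ and $E(L,D',\omega')$ are isomorphic if and only if some $g\in G(L)$ carries $D$ to $D'$ and the class of $\omega$ in $H^3(D^\times)_0$ to the class of $\omega'$.
\end{proposition}

\begin{proof}
Let $\varphi$ be a bi-isomorphism from $L$ onto an isotope, and put $g=\varphi_e$. Then $\varphi$ preserves the normalized form, and it maps $t^a$ to $\rho(a)t^{ga}$ for a character $\rho$ of $\Gm$. Multiplication by $\rho$ does not affect graded subalgebras or cochains of degree zero. So, by transport of structure and \cite[Thm.~6.2]{AF}, there is an isomorphism $E(L,D,\omega)\to E(L,gD,g\omega)$ that induces $\varphi$ on the centreless core. Conversely, the proof of \cite[Thm.~6.1]{AF} shows that any isomorphism of EALAs induces such a map $\varphi$.

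It therefore suffices to consider isomorphisms $\chi$ that induce the identity on $L$. Such a map is an isometry. For $d\in D$, write $\chi(d)=d'+l+f$. Then $d=d'+\ad l$ on $L$. Since $\Der(L)=\ad(L)\oplus\CDer(L)$ \cite{N1}, we get $d'=d$ and $l=0$. Hence $D=D'$, and $\chi(d)=d+\beta(d,\cdot)$ for a bilinear form $\beta$ on $D$, which is alternating because $\chi$ is an isometry. By \eqref{eq:T},
\begin{equation}\label{eq:cobdry}
\omega(d_1,d_2,d_3)=\omega'(d_1,d_2,d_3)+\sum_{\mathrm{cyclic}}\beta(d_3,[d_1,d_2]).
\end{equation}
Restricting to $D^\times$ and taking components of degree zero, we see that $\omega$ and $\omega'$ have the same class.

Conversely, suppose that \eqref{eq:cobdry} holds on $D^\times$ with $\beta$ alternating of degree zero. Extend $\beta$ by zero on $D_0$; then \eqref{eq:cobdry} holds on $D$. The map that sends $d$ to $d+\beta(d,\cdot)$ and fixes the core is an isometry that preserves $T$ and the Cartan subalgebra.
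\end{proof}

\section{Nullity 2}\label{sec:two}

\emph{In this section, $\Lm=\Z^2$ and $\pr ab=\det(a,b)$.} For $0\ne a\in\Gm$, the space $t^aa^\perp$ is spanned by $x_a=t^a\pr a{\cdot}$, and $[x_a,x_b]=\pr abx_{a+b}$. So a derivation algebra is determined by its support $\Sigma$, which is any subset of $\Gm\setminus\{0\}$ that contains the sum of any two of its linearly independent elements. A $3$-cochain of degree zero is an alternating function $\omega(a,b,c)$ on the triples in $\Sigma$ with sum zero.

\begin{theorem}\label{thm:two}
Up to isomorphism, the EALAs of nullity $2$ constructed from $L$ are given by a subspace $D_0\subseteq V$ with $D_0(\lambda)\ne0$ for all nonzero $\lambda\in\Lm$, together with data of one of the following two kinds.
\begin{description}
\item[(I)] $\Sigma=M\setminus\{0\}$ for a subgroup $M\subseteq\Gm$ of rank $2$, and $\omega(a,b,c)=\mu\pr ab+\kappa\pr ab^3$ with $\mu,\kappa\in\F$.
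\item[(II)] $\Sigma$ lies in a closed half-plane bounded by a line through $0$ and is closed under sums of independent elements, and $\omega$ is an arbitrary alternating function on the triples in $\Sigma$ with sum zero.
\end{description}
Two of these EALAs are isomorphic if and only if an element of $G(L)$ carries one set of data to the other. In case (I) the scalars $\mu$ and $\kappa$ are invariants.
\end{theorem}

The two cocycles in (I) are familiar. The first comes from the invariant form of the Poisson algebra of a torus, and the second from its Moyal deformation (see \cite{KLR} and \cite[Remark 3.71]{BGK}). We need to know that there are no others.

\begin{lemma}\label{lem:H3}
If $\Sigma=\Z^2\setminus\{0\}$, the classes of $\pr ab$ and $\pr ab^3$ form a basis of $H^3(D^\times)_0$.
\end{lemma}

\begin{proof}
Put $f(a,b)=\omega(a,b,-a-b)$, so that $f(b,a)=f(a,-a-b)=-f(a,b)$. The cocycle condition is
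\begin{equation}\label{eq:cocycle}
\sum_{\mathrm{cyclic}}\bigl(\pr abf(a+b,c)+\pr{a+b}cf(a,b)\bigr)=0
\end{equation}
for nonzero $a,b,c$ with nonzero sum. (Any undefined value of $f$ has coefficient zero.) The coboundaries are the functions $\pr ab(\beta(a)+\beta(b)-\beta(a+b))$ with $\beta$ odd. Throughout, we write
\[p=\pr ab,\qquad q=\pr bc,\qquad r=\pr ca,\]
so that $qa+rb+pc=0$. The two given functions are cocycles, since the cyclic sums of $p(q-r)$ and of $p(q-r)^3+p^3(q-r)$ vanish.

The map $(a,b)\mapsto(-a,-b)$ preserves \eqref{eq:cocycle}, and all coboundaries are odd for it. So it suffices to show that the even cocycles are spanned by the two given ones, and that the odd cocycles are coboundaries.

\smallskip\noindent\emph{Step 1: Rows.} Let $e$ be primitive and $\pr eb\neq0$. Put $G_k(m)=f(ke,b+me)/k$ for $k\ne0$, and let $\Delta_k$ be the operator $G(m)\mapsto G(m+k)-G(m)$. Then \eqref{eq:cocycle} for the triple $(ke,le,b+me)$ reads
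\[kl(\Delta_kG_l-\Delta_lG_k)=-(k+l)f(ke,le).\]
Choose $\beta:\Z\to\F$ with $\Delta_1\beta=-G_1$. The functions $\tilde G_k=G_k+\Delta_k\beta$ satisfy the same equation, and $\tilde G_1=0$. Taking $l=1$ shows that $\Delta_1\tilde G_k$ is a constant, say $k\gamma_k$, where $\gamma_1=0$. Hence
\[(k+l)f(ke,le)=k^2l^2(\gamma_k-\gamma_l).\]
Taking $l=-k$ gives $\gamma_{-k}=\gamma_k$. The identity $f(ke,e)=f(e,-(k+1)e)$ now gives $k^3\gamma_k=(k+1)^3\gamma_{k+1}$ for $k\ge1$. So all $\gamma_k$ are zero. Thus $f$ vanishes on dependent pairs, and there are constants $d_k$, with $d_1=0$, such that
\begin{equation}\label{eq:rows}
f(ke,b+me)=k\bigl(\beta(m)-\beta(m+k)+d_k\bigr).
\end{equation}

\smallskip\noindent\emph{Step 2: Even cocycles.} If $f$ is even, then $f(-e,b+e)=-f(e,b)$ for all $b$. With \eqref{eq:rows}, this shows that $\Delta_1\beta$ is constant. So $f(ke,b+e)=f(ke,b)$ whenever $e$ is primitive and $\pr eb\ne0$.

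It follows that for primitive $b$ we have $f(a,b)=\Phi_b(\pr ab)$ for some function $\Phi_b$. If $\pr eb=1$, then $\Phi_b(n)=f(ne,b)=f(ne,b\pm e)=\Phi_{b\pm e}(n)$. Such changes of $b$ connect all primitive vectors, so $\Phi_b=\Phi$ is independent of $b$. In an independent pair $(ke,b)$, we can make $b$ primitive by adding a multiple of $e$. So $f(a,b)=\Phi(\pr ab)$ for all pairs, and $\Phi$ is odd. Applying \eqref{eq:cocycle} to $(1,0),(1,n),(0,1)$, we obtain
\[\Phi(n+1)-2\Phi(n)+\Phi(n-1)=n\bigl(\Phi(2)-2\Phi(1)\bigr).\]
Hence $\Phi$ is a linear combination of $n$ and $n^3$.

\smallskip\noindent\emph{Step 3: Odd cocycles.} Let $f$ be odd and $e=(1,0)$. We call $\pr eb$ the \emph{height} of $b$. After subtracting a coboundary, we may assume that $f(e,b)=0$ for $b$ of positive height. Then the same holds for negative height, since $f(e,b)=-f(e,-e-b)$. By \eqref{eq:rows}, $f(ke,b)=F(k,j)$ depends only on $k$ and the height $j$ of $b$. Oddness gives $F(-k,j)=F(k,j)$, so $F(\pm1,j)=0$.

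Let $b,c$ have heights $i,j$ with $ij(i+j)\ne0$. Then \eqref{eq:cocycle} for $(ke,b,c)$ reads
\begin{multline}\label{eq:three}
i\,f(b+ke,c)+j\,f(b,c+ke)-(i+j)f(b,c)\\
=\frac{\pr bc}k\bigl(F(k,i+j)-F(k,i)-F(k,j)\bigr)-jF(k,i)+iF(k,j).
\end{multline}
Let $S$ and $S'$ be the shifts of $b$ and $c$ by $e$. Taking $k=\pm1$, we see that $f$ is killed by $iS+jS'-(i+j)$ and by $iS^{-1}+jS'^{-1}-(i+j)$. Eliminating $S'$ gives $(S-1)^2f=0$, and $j(S'-1)f=-i(S-1)f$. Hence
\[f(b,c)=A(i,j)+A'(i,j)\pr bc\]
for certain functions $A,A'$. Regarded as functions of the triple $(i,j,-i-j)$, they are odd, $A$ is alternating and $A'$ is symmetric.

The left side of \eqref{eq:three} now vanishes for every $k$, so $jF(k,i)=iF(k,j)$. Thus $F(k,j)=kj\beta_0(k)$ with $\beta_0$ odd. Subtracting the coboundary of a function supported on $\Z e$, we may assume that $F=0$.

Next let $a,b,c$ have positive heights $h,i,j$. Then \eqref{eq:cocycle} is a polynomial identity in $(p,q,r)$ on the plane $jp+hq+ir=0$. Its quadratic part, evaluated at a nonzero point with $r=0$, gives
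\[A'(h,i)+A'(h+i,j)=A'(i,j)+A'(h,i+j).\]
Subtracting the coboundary of an odd function of the height, we can arrange that $A'(i,1)=0$ for all $i>0$; this does not change $F$. The last identity with $j=1$ then shows that $A'=0$.

Finally let $a,b,c$ have heights $h,-h,j$ with $j>h>0$, and choose them so that $p\neq0$. Then \eqref{eq:cocycle} becomes
\[(p+q-r)A(j-h,h)+(p-q+r)A(j,h)=0,\qquad r-q=pj/h.\]
So $(j+h)A(j,h)=(j-h)A(j-h,h)$. Since $A$ is alternating, induction on $j+h$ gives $A=0$. Thus $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Suppose that $\Sigma$ lies in no closed half-plane. Then $\N\Sigma$ is a group $M$ of rank $2$. Any two independent elements of $\Sigma$ are joined by arrows in both directions, so $\Sigma$ is a single class. By Theorem \ref{thm:main}, $\Sigma=M\setminus\{0\}$. Lemma \ref{lem:H3} applies to $M$, since \eqref{eq:cocycle} is unaffected by rescaling $\pr{\cdot}{\cdot}$.

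If $\Sigma$ lies in a closed half-plane, then elements of $\Sigma$ with sum zero lie on the boundary line, and the corresponding $x_a$ commute. So the differential vanishes on cochains of degree zero.

The statement about isomorphisms follows from Proposition \ref{prop:iso}. An element $g\in G(L)$ maps $x_a$ to $\det(g)x_{ga}$, and therefore it does not change $\mu$ or $\kappa$.
\end{proof}

\section{Nullity $n\ge3$}\label{sec:three}

\emph{In this section, $\Lm$ has basis $e_1,\dots,e_n$ with $n\ge3$, and $L=\mathfrak g\otimes\F[\Lm]$ is untwisted.} Let $K=\langle e_1,e_2\rangle$, and let $\theta\in V$ be the third coordinate function. Define $D$ by $D_0=V$, $D_a=\F\theta$ for $0\ne a\in K$, and $D_a=0$ otherwise. Then $D^\times$ is abelian, so all of its cochains are cocycles and there are no nonzero coboundaries.

For $h\in\GL(K)=\GL_2(\Z)$, consider the triple
\[(2he_1,\ 3he_2,\ -2he_1-3he_2).\]
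Its entries are $2$, $3$ and $1$ times primitive vectors, so the unordered triple determines $h$. For a subset $Y\subseteq\GL_2(\Z)$, let $\omega_Y$ be the alternating form with $\omega_Y(t^a\theta,t^b\theta,t^c\theta)=1$ when $(a,b,c)$ is the triple of some $h\in Y$, and with value zero on all triples that are not permutations of these. Put $E_Y=E(L,D,\omega_Y)$.

\begin{theorem}\label{thm:three}
The EALAs $E_Y$ and $E_{Y'}$ are isomorphic if and only if $Y'=hY$ for some $h\in\GL_2(\Z)$. Hence every countable Borel equivalence relation is Borel reducible to the isomorphism relation on the family $\{E_Y\}$. In particular, this is true of the isomorphism relation on finitely generated groups.
\end{theorem}

\begin{proof}
If $g\in\Aut(\Lm)$ preserves $D$, then it preserves $K$ and sends $\theta$ to $\pm\theta$. So $g\omega_Y=\pm\omega_{hY}$, where $h=g|_K$. Conversely, each $h\in\GL(K)$ extends to such a $g$ that fixes $\theta$. The first statement now follows from Proposition \ref{prop:iso}.

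The translation action of the free group of rank $2$ on its subsets defines a universal countable Borel equivalence relation \cite{DJK}. That relation reduces to the corresponding one for $\GL_2(\Z)$, which contains a free group of rank $2$. Finally, isomorphism of finitely generated groups is a countable Borel equivalence relation (see \cite{TV}).
\end{proof}

\section{Some concluding remarks}\label{sec:remarks}

We summarize what is now known about the EALAs constructed from a given centreless Lie torus.

\medskip\noindent\emph{The derivation algebras.} In every nullity, Theorem \ref{thm:main} lists all balanced algebras $D^\times$. With Proposition \ref{prop:iso}, this classifies the corresponding EALAs with zero cocycle. The parameters are subgroups, subspaces and skew forms in the Cartan steps, and monotone families of subspaces in the abelian steps.

\medskip\noindent\emph{Unbalanced algebras.} Here our description of a layer that contains a class is only asymptotic. Some loss of this kind is to be expected. Already in nullity $2$, every subsemigroup of $\Gm$ that does not contain $0$ is the support of a derivation algebra. So an exact list of the unbalanced algebras would include a list of these semigroups.

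\medskip\noindent\emph{The cocycles.} In nullity $2$ these are given by Theorem \ref{thm:two}. In higher nullity we have not computed $H^3(D^\times)_0$ in general. Theorem \ref{thm:three} shows that, even where this space is explicitly known, its orbits can be as hard to classify as finitely generated groups. The complexity in that example comes from abelian layers. This suggests computing the cocycles for the algebras obtained by Cartan steps alone, for which Theorem \ref{thm:main} supplies explicit models.

\begin{thebibliography}{CNPY}

\bibitem[ABP]{ABP} B.~Allison, S.~Berman and A.~Pianzola, Multiloop algebras, iterated loop algebras and extended affine Lie algebras of nullity 2, \emph{J. Eur. Math. Soc.} 16 (2014), 327--385.

\bibitem[AF]{AF} B.~Allison and J.~Faulkner, Isotopy for extended affine Lie algebras and Lie tori, in \emph{Developments and trends in infinite-dimensional Lie theory}, Progr. Math. 288, Birkh\"auser, 2011, 3--43.

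\bibitem[ALS]{ALS} I.~Arzhantsev, A.~Liendo and T.~Stasyuk, Lie algebras of vertical derivations on semiaffine varieties with torus actions, \emph{J. Pure Appl. Algebra} 225 (2021).

\bibitem[AZ]{AZ} I.~Arzhantsev and M.~Zaidenberg, Tits-type alternative for groups acting on toric affine varieties, \emph{Int. Math. Res. Not.} (2022).

\bibitem[BGK]{BGK} S.~Berman, Y.~Gao and Y.~Krylyuk, Quantum tori and the structure of elliptic quasi-simple Lie algebras, \emph{J. Funct. Anal.} 135 (1996), 339--389.

\bibitem[BN]{BN} Y.~Billig and K.-H.~Neeb, On the cohomology of vector fields on parallelizable manifolds, \emph{Ann. Inst. Fourier} 58 (2008), 1937--1982.

\bibitem[CNP]{CNP} V.~Chernousov, E.~Neher and A.~Pianzola, Conjugacy of Cartan subalgebras in EALAs with a non-fgc centreless core, arXiv:1704.08748.

\bibitem[CNPY]{CNPY} V.~Chernousov, E.~Neher, A.~Pianzola and U.~Yahorau, On conjugacy of Cartan subalgebras in extended affine Lie algebras, \emph{Adv. Math.} 290 (2016), 260--292.

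\bibitem[DJK]{DJK} R.~Dougherty, S.~Jackson and A.~S.~Kechris, The structure of hyperfinite Borel equivalence relations, \emph{Trans. Amer. Math. Soc.} 341 (1994), 193--225.

\bibitem[DZ1]{DZ1} D.~\v Z.~Djokovi\'c and K.~Zhao, Derivations, isomorphisms and second cohomology of generalized Block algebras, \emph{Algebra Colloq.} 3 (1996), 245--272.

\bibitem[DZ2]{DZ2} D.~\v Z.~Djokovi\'c and K.~Zhao, Generalized Cartan type $S$ Lie algebras in characteristic zero, \emph{J. Algebra} 193 (1997), 144--179.

\bibitem[ER]{ER} S.~Eswara Rao, Hamiltonian extended affine Lie algebra and its representation theory, \emph{J. Algebra} 628 (2023), 71--97.

\bibitem[G]{G} V.~Guillemin, A Jordan--H\"older decomposition for a certain class of infinite dimensional Lie algebras, \emph{J. Differential Geom.} 2 (1968), 313--345.

\bibitem[Kh]{Kh} A.~G.~Khovanskii, Newton polyhedron, Hilbert polynomial, and sums of finite sets, \emph{Funct. Anal. Appl.} 26 (1992), 276--281.

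\bibitem[KLR]{KLR} B.~Khesin, V.~Lyubashenko and C.~Roger, Extensions and contractions of the Lie algebra of $q$-pseudodifferential symbols, arXiv:hep-th/9403189.

\bibitem[Kr]{Kr} Y.~Krylyuk, On automorphisms and isomorphisms of quasi-simple Lie algebras, \emph{J. Math. Sci. (New York)} 100 (2000), 1944--2002.

\bibitem[N1]{N1} E.~Neher, Lie tori, \emph{C. R. Math. Acad. Sci. Soc. R. Can.} 26 (2004), 84--89.

\bibitem[N2]{N2} E.~Neher, Extended affine Lie algebras, \emph{C. R. Math. Acad. Sci. Soc. R. Can.} 26 (2004), 90--96.

\bibitem[TV]{TV} S.~Thomas and B.~Velickovic, On the complexity of the isomorphism relation for finitely generated groups, \emph{J. Algebra} 217 (1999), 352--373.

\end{thebibliography}

\end{document}
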